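# No Floquet eigenstate of a driven quasiperiodic chain is ergodic beyond a length of order $T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that a periodically driven quasiperiodic chain can look ergodic at finite size without being ergodic in the thermodynamic limit. We prove non-ergodicity for every Floquet eigenstate and every driving period $T$. The result holds for analytic potentials with Diophantine wave number, and for drives of bounded variation and arbitrary strength. On a ring of $L\gtrsim T^2$ sites, each eigenstate has an expectation value at least of order $1/T$ for one of $O(T^2)$ long-wavelength operators whose thermal average vanishes. Ergodic eigenstates therefore require a period growing at least as $\sqrt L$, whatever the model parameters. We also prove that the number of quasienergies in any interval fluctuates by at most $O(T)$ over boundary twists and potential phases. This excludes both the Wigner–Dyson and the Poisson number variance.

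---

A particle in a static one-dimensional quasiperiodic potential can be ballistic, localized or critical. The Aubry–André model displays all three behaviors [1], and there is an extensive rigorous theory of this model and its analytic generalizations [2,3].

Periodic driving is expected to favor ergodicity. In generic interacting systems it produces Floquet eigenstates that resemble the infinite-temperature state [4,5], and drive-induced delocalization has been observed in a quasiperiodic optical lattice [6]. Without interactions, driven chains show intricate mixtures of ballistic, localized and multifractal states [7–9]. At low frequency, simulations at fixed size also suggested an ergodic phase [10,11].

Gonçalves, Ribeiro and Khaymovich [12] challenged that suggestion by a finite-size scaling study of the periodically quenched Aubry–André chain with up to 6765 sites. Ergodic signatures faded beyond a length $\xi\sim T^\beta$, with fitted exponents $\beta\approx1.7$, $2$ and $2.6$ for three quenches. They expected ergodicity to be absent in generic driven, non-interacting quasiperiodic chains. Later studies of such chains have relied on numerics and perturbative expansions [13,14]. To our knowledge, neither the absence of ergodicity at low frequency nor any bound on the crossover length has been proved.

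In this paper we prove both, for a class of drives containing all the quenches of Ref. [12]. The result applies to each eigenstate separately, with no averaging and no exceptional quasienergies. It shows that eigenstate thermalization fails beyond a length $O(T^2)$, with an exponent independent of the drive. The same method bounds the fluctuations of the quasienergy spectrum uniformly in $L$.

## Model and methods

We consider a ring of $L$ sites and a rational approximant $\tau=p/L$, with $p$ and $L$ coprime. Let $S|x\rangle=|x+1\rangle$ and $Z|x\rangle=e^{2\pi i\tau x}|x\rangle$. The single-particle Hamiltonian is

$$
H(t;\theta)=-e^{i\kappa}S-e^{-i\kappa}S^{-1}+\sum_{k\in\mathbb Z}v_k(t)\,e^{ik\phi}Z^k ,\tag{1}
$$

where $\theta=(\kappa,\phi)$, and $v_{-k}=\overline{v_k}$ has period $T$. The total twist $L\kappa$ is spread evenly over the bonds. We write $U(\theta)$ for the evolution operator over one period.

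Fix $0<\sigma\le1$ and let $\|v\|_\sigma=\sum_k|v_k|e^{\sigma|k|}$. We make two assumptions.

(i) Both $\sup_t\|v(t)\|_\sigma$ and the total variation of $v(t)$ over one period, in this norm, are at most $V_0$.

(ii) $\operatorname{dist}(k\tau,\mathbb Z)\ge\gamma|k|^{-\nu}$ for $0<|k|\le L/2$.

Assumption (i) involves no smallness. It holds with $V_0$ independent of $T$ for the cosine potential quenched between amplitudes $V(1\pm\epsilon)$, which is the model of Ref. [12]. It also covers sinusoidal drives, multistep quenches and moving lattices. Assumption (ii) holds uniformly along the continued-fraction approximants of any Diophantine number, including the Fibonacci approximants of the golden ratio.

Throughout, $c$ and $C$ are positive constants that depend only on $\sigma,V_0,\gamma,\nu$ and may change from line to line. We take $T\ge1$. Shorter periods are covered with $T$-dependent constants, as explained after Lemma 1.

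To test ergodicity we use the operators

$$
W(w)=A^{w_1}B^{w_2},\qquad A|x\rangle=e^{2\pi ix/L}|x\rangle,\qquad B=S^{-p'},\tag{2}
$$

where $w\in\mathbb Z^2$ and $pp'\equiv1\pmod L$. Here $A$ is the density modulation of longest wavelength and $B$ is its Aubry dual. For $\tau=F_{n-1}/F_n$, $B$ is a translation by $\pm F_{n-1}$ sites. With $X(m)=S^{m_1}Z^{m_2}$, one has

$$
W(w)X(m)W(w)^\dagger=e^{2\pi i\,w\cdot m/L}X(m),\qquad W(w)U(\theta)W(w)^\dagger=U(\theta+2\pi w/L).\tag{3}
$$

For a normalized state $\psi$, define

$$
f(w)=|\langle\psi|W(w)|\psi\rangle|^2,\qquad M_R=\sum_{|w|\le R}f(w),\tag{4}
$$

where $|\cdot|$ is the maximum norm. By Parseval's identity, the real- and momentum-space inverse participation ratios are the sums of $f$ along the two axes:

$$
L\,\mathrm{IPR}=\sum_{j\in\mathbb Z_L}f(j,0),\qquad L\,\mathrm{IPR}_K=\sum_{j\in\mathbb Z_L}f(0,j).\tag{5}
$$

For a Haar-random state, $f(w)$ has mean $1/(L+1)$ at each $w\not\equiv0$. Eigenstate thermalization requires at least that $f(w)\to0$ for each fixed $w\ne0$ as $L\to\infty$.

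For the spectrum we use the number $N_I(\theta)$ of eigenvalues of $U(\theta)$ in an arc $I$ of the unit circle. Its variance over $\theta$ is the number variance of the ensemble of twists and phases.

## Results

***Failure of eigenstate thermalization.—*** Our main result is the following bound, proved in Appendix B.

**Theorem 1.** *Assume (i) and (ii). For every real $\theta$, every normalized eigenvector of $U(\theta)$ and every integer $1\le R\le L/\ln^2L$,*

$$
M_R\ \ge\ c\,\frac RT .\tag{6}
$$

Take $R=\lceil 2T/c\rceil$, which is allowed once $L\ge CT^2$. Since $f(0)=1$, the $O(T^2)$ remaining terms of $M_R$ add up to at least one. Thus **every** eigenstate satisfies

$$
|\langle\psi|W(w)|\psi\rangle|\ge \frac cT\quad\text{for some } w \text{ with } 0<|w|\le CT .\tag{7}
$$

At fixed $T$, neither this bound nor the list of wave vectors depends on $L$.

These expectation values cannot be attributed to a smooth dependence on quasienergy. Appendix B also shows that, for fixed $T$, fixed $w\neq0$ and any continuous window function $\Omega$,

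$$
L^{-1}\operatorname{Tr}[\Omega(U)W(w)]\to0\qquad(L\to\infty).\tag{8}
$$

Eigenstate thermalization therefore fails in its microcanonical form as well as its infinite-temperature form.

There is also a dynamical consequence. By Mazur's inequality [15], the long-time average of $L^{-1}\operatorname{Tr}[U^{-n}W^\dagger U^nW]$ is at least the average of $f(w)$ over an eigenbasis. One of the modes in Eq. (7) must then keep a plateau of height at least $c/T^2$, however large the ring.

***Crossover length.—*** At $R=\lfloor\sqrt L\rfloor$, the mean of $M_R$ for random states tends to 5. Theorem 1 gives instead

$$
M_{\lfloor\sqrt L\rfloor}\ \ge\ c\,(L/T^2)^{1/2}.\tag{9}
$$

If even one eigenstate has $M_{\lfloor\sqrt L\rfloor}\le K$, then $L\le CK^2T^2$. To retain ergodic eigenstates, the period must grow at least as $\sqrt L$.

At fixed $T$, one can define a fractal dimension by $M_{\lfloor\sqrt L\rfloor}/L\sim L^{-D_W}$. Random states have $D_W=1$, while Eq. (9) gives $D_W\le1/2$ for all Floquet eigenstates. This value cannot be lowered, because the plane waves of the model with $v=0$ have $M_R=2R+1$.

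The exponent $\beta=2$ fitted in Ref. [12] at $V=3$ coincides with our bound. The exponent $2.6$ fitted at $V=2$ was extracted from other observables, so it does not contradict Eq. (9). If it persists as $T\to\infty$, however, it describes a crossover between two regimes that are both already non-ergodic.

***Position and momentum bases.—*** Let $O_R$ be the part of $M_R$ with $w_1w_2\ne0$. Equations (5) and (6) give

$$
L(\mathrm{IPR}+\mathrm{IPR}_K)\ \ge\ cR/T-O_R .\tag{10}
$$

Take $R=\lfloor L/\ln^2L\rfloor$. Each eigenstate then either has off-axis weight $O_R\ge cR/T$, or has

$$
\max(\mathrm{IPR},\mathrm{IPR}_K)\ge \frac{c}{T\ln^2L}.
$$

In the second case its fractal dimension vanishes in position or in momentum. This is the localized–ballistic alternative proposed in Ref. [12], where position and momentum were taken to be the only special bases. Equation (10) identifies a precise condition under which that alternative holds. We do not prove that $O_R$ is small.

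The off-axis terms are needed for a gauge-independent test of ergodicity. For odd $L$, a quadratic gauge transformation replaces $S$ by $SZ$ and turns plane waves into chirps. By the Gauss sum formula these have $\mathrm{IPR}=\mathrm{IPR}_K=1/L$, although they describe a free particle. The same transformation only shears the lattice of wave vectors $w$, so it preserves Eq. (6) up to constants.

***Level statistics.—*** Appendix C proves a complementary statement about the spectrum.

**Theorem 2.** *Assume (i) and (ii). For every arc $I$ and all real $\theta,\theta'$,*

$$
|N_I(\theta)-N_I(\theta')|\le CT .\tag{11}
$$

The ensemble number variance is thus at most $CT^2$, for all arcs and sizes. For an arc containing $n$ levels on average, the variance grows as $\pi^{-2}\ln n$ in the circular unitary ensemble and as $n$ for Poisson levels [16]. Neither law can hold in the thermodynamic limit at finite $T$.

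This is compatible with the Poisson-like gap ratios of Ref. [12], which probe only neighboring levels. Yang and Wang [17] showed that interlaced regular level sequences in the static localized phase already reproduce the Poisson value $\langle r\rangle=2\ln2-1$.

***Mechanism.—*** Both theorems rest on a lower bound for the Floquet determinant, proved in Appendix A.

**Lemma 1.** *For every real $\phi$ and every $|z|=1$, there is a real $\kappa$ such that*

$$
|\det(U(\kappa,\phi)-z)|\ge e^{-CTL}.\tag{12}
$$

For $T<1$, apply the lemma to $U^j$ with $j=\lceil1/T\rceil$. Since $U-z$ is a factor of $U^j-z^j$, the bound holds for $U$ with a $T$-dependent constant, and so do both theorems.

Lemma 1 rules out, quantitatively, a collapse of the spectrum into flat bands. This makes a dimension count possible. A random state has linearly independent translates $X(m)\psi$ throughout a box of side $\ell\ll\sqrt L$. For an eigenstate, the eigenvalue equation confines most of their weight to $O(T\ell)$ dimensions, so they must overlap.

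**Lemma 2.** *Let $\psi$ be a normalized eigenvector of $U(\theta)$, with $\theta$ real, and let $\chi(m)=|\langle\psi|X(m)|\psi\rangle|^2$. For integers $\tfrac12\ln^2L\le\ell\le L/3$,*

$$
\sum_{|m|<\ell}\chi(m)\ge c\,\ell/T .\tag{13}
$$

A Fourier transform converts Eq. (13), at $\ell\sim L/R$, into Theorem 1.

Several ingredients have established precedents. Bounding a determinant or Lyapunov exponent by complexifying a phase goes back to Herman [18] and is central to Avila's theory [3]. The imaginary twist is that of Hatano and Nelson [19], and the diagonalization at large twist is an elementary relative of Pöschel's [20]. Counting small eigenvalues through a determinant follows Craig and Simon [21], with the exponential weights of Combes and Thomas [22]. The step from low rank to large overlaps is Welch's bound [23]. Theorem 2 uses Jensen's formula as in Ref. [24], together with the periodicity in $L\kappa$ and $L\phi$ that underlies Chambers' relation [25] and the dualities of Refs. [12,26].

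## Discussion

We have shown that the absence of ergodic Floquet eigenstates observed in Ref. [12] is exact in the sense of eigenstate thermalization. It holds for every eigenstate, at every finite period, for analytic drives of any strength satisfying (i) and (ii). The proof does not require knowing whether a state is localized, ballistic or critical. It therefore applies at mobility edges and in regimes where their structure cannot be resolved numerically.

Our results do not determine the limiting gap-ratio distribution, and they do not exclude critical states or large off-axis weight. They also do not show that $T\sim\sqrt L$ is sufficient for ergodicity. Delta kicks and sign-changing hoppings lie outside our assumptions, although Theorems 1 and 2 would follow for any such bounded drive satisfying Lemma 1.

Equation (9) suggests a direct test in simulations: the quantity $M_{\lfloor\sqrt L\rfloor}$ must leave its random-state value by the time $L/T^2$ becomes large. Whether it does so exactly on this scale for quenches across the Aubry–André transition remains open.

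## Appendix A: Lower bound on the Floquet determinant

For bounded $|\operatorname{Im}\kappa|$ and $|\operatorname{Im}\phi|\le\sigma$, we have $\|H\|\le C$. Hence, for $|z|=1$,

$$
|\det(U-z)|\le e^{CTL}.\tag{A1}
$$

We prove Lemma 1 by inverting $U-z$ at an imaginary twist whose size does not grow with $T$ or $L$.

**Diagonalization at imaginary twist.** Fix real $\phi$ and set $\kappa=i\ln g$, with $g\ge g_0$ and $g_0$ a large constant. For a frozen potential,

$$
(H\psi)_x=-g\psi_{x+1}-g^{-1}\psi_{x-1}+v_x\psi_x ,
$$

where $v_x$ now denotes its value at site $x$.

Expand functions on the ring as $y_x=\sum_{k\in\mathbb Z_L}\hat y_ke^{2\pi i\tau kx}$, with $|k|\le L/2$, and let $\|y\|_\sigma=\sum_k|\hat y_k|e^{\sigma|k|}$. This norm is submultiplicative and translation invariant. The sampled potential has norm at most $V_0$.

We seek eigenvectors $\psi_x=\zeta^xe^{h_x}$ with $\zeta^L=1$. Put $\omega=g\zeta$, $s=1/\omega$ and $y_x=h_{x+1}-h_x$. The eigenvalue equation becomes

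$$
\omega e^{y_x}+\omega^{-1}e^{-y_{x-1}}=v_x-E .
$$

It is solved by $y=Y-\hat Y_0$ and $E=-\omega+\omega\hat Y_0$, provided that

$$
Y_x=s\,v_x-s^2e^{-y_{x-1}}-(e^{y_x}-1-y_x).\tag{A2}
$$

For all sufficiently small complex $s$, the right side maps the ball $\|Y\|_\sigma\le1/10$ into itself with Lipschitz constant at most $1/2$. Its fixed point is analytic in $s$, is real for real $s$, and obeys

$$
\|Y\|_\sigma\le C|s|,\qquad \|Y[v]-Y[v']\|_\sigma\le2|s|\,\|v-v'\|_\sigma .
$$

Thus $E=E_v(\omega)=-\omega+\mu_v(1/\omega)$, where $\mu_v(s)=\hat Y_0/s$ is analytic, bounded by $C$, and real on the real axis. Cauchy's estimate bounds $\mu_v'$ on a smaller disc. For $|\omega|\ge g_0$ and $g_0$ large, this gives

$$
|E_v'(\omega)+1|\le\tfrac12,\qquad |\operatorname{Im}E_v(\omega)+\operatorname{Im}\omega|\le\tfrac12|\operatorname{Im}\omega| .\tag{A3}
$$

Since $\hat y_0=0$, we recover $h$ from $\hat h_0=0$ and $\hat h_k=\hat y_k/(e^{2\pi i\tau k}-1)$. Assumption (ii) gives $\|h\|_{\sigma/2}\le C\|y\|_\sigma$. Therefore $u=e^h$ satisfies

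$$
|\hat u_k-\delta_{k0}|\le Cg^{-1}e^{-\sigma|k|/2},
$$

uniformly in $\zeta$. The difference $\hat u_k[v]-\hat u_k[v']$ obeys the same bound multiplied by $\|v-v'\|_\sigma$.

Let $Q_v$ map each plane wave $\zeta^x$ to its eigenvector $\zeta^xu_x$. Then $Q_v=\sum_kZ^kD_k$, where $D_k$ is diagonal in the plane-wave basis with entries $\hat u_k$. Summing over $k$ gives

$$
\|Q_v-1\|\le C/g,\qquad\|Q_v-Q_{v'}\|\le C\|v-v'\|_\sigma/g .\tag{A4}
$$

In particular $Q_v$ is invertible, and $H=Q_v\operatorname{diag}[E_v(g\zeta)]\,Q_v^{-1}$.

**Choice of $g$.** Suppose first that the drive is a step function, equal to $v^{(j)}$ for a time $t_j$, with $j=1,\dots,n$. Define

$$
\lambda_j=e^{-it_jE_{v^{(j)}}(g\zeta)},\qquad\Theta=\sum_jt_jE_{v^{(j)}},\qquad\lambda=\prod_j\lambda_j=e^{-i\Theta(g\zeta)} .
$$

By Eq. (A3), for each $\zeta$ the moduli $|\lambda_j|$ are either all at most one or all at least one. Every product of distinct $\lambda_j$ thus has modulus at most $\max(1,|\lambda|)$.

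Write $z=e^{-i\alpha}$. The real functions $\Theta(\pm g)$ are monotone in $g$, with slopes between $T/2$ and $3T/2$ in absolute value. As $g$ crosses $[g_0,g_0+1]$, each comes within $1/25$ of at most $2T$ points of $\alpha+2\pi\mathbb Z$. Each such encounter occupies a $g$-interval of length at most $4/(25T)$. The total excluded length is at most $16/25$, so we can fix a $g$ that avoids all encounters.

For this $g$ and every $|\zeta|=1$,

$$
\operatorname{dist}(\Theta(g\zeta),\alpha+2\pi\mathbb Z)\ge1/500 .
$$

This is immediate if $|\operatorname{Im}\Theta|\ge1/500$. Otherwise Eq. (A3) gives $|\operatorname{Im}g\zeta|<1/(250T)$. Then $g\zeta$ is joined to $g$ or $-g$ by an arc shorter than $\pi/(500T)$, along which $\Theta$ changes by less than $1/50$. This proves the bound. Consequently

$$
|\lambda-z|\ge c_0\max(1,|\lambda|),\tag{A5}
$$

where $c_0$ is an absolute constant, independent of $g_0$.

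**Invertibility.** Let $Q_j=Q_{v^{(j)}}$, and regard $\lambda_j$ as a diagonal operator. For any vector $\psi$, define

$$
a_1=Q_1^{-1}\psi,\qquad b_j=\lambda_ja_j,\qquad a_{j+1}=Q_{j+1}^{-1}Q_jb_j\quad(j<n),
$$

so that $U\psi=Q_nb_n$. Put $a_{n+1}=za_1$ and $\rho_j=a_{j+1}-b_j$. The last of these is

$$
\rho_n=(Q_1^{-1}Q_n-1)b_n-Q_1^{-1}(U-z)\psi .
$$

Equation (A4) and the bound on the total variation give

$$
\sum_{j=1}^n\|\rho_j\|\le\frac Cg\max_j\|b_j\|+2\|(U-z)\psi\| .\tag{A6}
$$

Extend the sequences by $a_{j+n}=za_j$, $\rho_{j+n}=z\rho_j$ and $\lambda_{j+n}=\lambda_j$. Iterating $a_{j+1}=\lambda_ja_j+\rho_j$ over one cycle yields

$$
(z-\lambda)a_j=\sum_{i=j}^{j+n-1}\lambda_{j+n-1}\cdots\lambda_{i+1}\,\rho_i .
$$

The formula for $b_j$ has one more factor, $\lambda_{j+n}$. In both cases the coefficients are products over distinct steps. Equation (A5) therefore implies

$$
\|a_j\|,\ \|b_j\|\le c_0^{-1}\sum_{i=1}^n\|\rho_i\| .
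$$

For $g_0$ large, the first term on the right of Eq. (A6) can be absorbed on the left. We obtain $\|\psi\|\le C\|(U-z)\psi\|$. Hence $|\det(U-z)|\ge C^{-L}$ at $\kappa=i\ln g$.

**Return to real twists.** The determinant is entire and periodic in $\kappa$. By the three-lines theorem,

$$
\Xi(\eta)=\max_{\operatorname{Im}\kappa=\eta}\ln|\det(U-z)|
$$

is convex. Using Eq. (A1) and $T\ge1$,

$$
\Xi(0)\ge2\,\Xi(\ln g)-\Xi(2\ln g)\ge-CTL .
$$

The constants do not depend on the number of steps. A general drive satisfying (i) is an $L^1$ limit of step drives with the same bounds. At fixed $L$ their propagators converge uniformly in real $\kappa$, so the inequality passes to the limit. This proves Lemma 1. ∎

## Appendix B: Dimension count and proof of Theorem 1

Let $U(\theta)\psi=z\psi$. By Lemma 1, choose a real $\theta'$ with $|\det(U(\theta')-z)|\ge e^{-CTL}$.

**Lifting to a torus.** The $L\times L$ matrices, with the Hilbert–Schmidt inner product, have the orthonormal basis $e_m=X(m)/\sqrt L$, $m\in\mathbb Z_L^2$. We regard $m$ as a site of a torus and use boldface for left multiplication. Then

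$$
\mathbf H(t;\theta)=\sum_nJ_n(t)e^{i\theta\cdot n}\mathbf X(n),\qquad\sum_n|J_n|e^{\sigma|n|}\le C .
$$

The sum runs over the two coordinate axes of $\mathbb Z^2$, and $\mathbf X(n)$ sends $e_m$ to $e_{m+n}$ times a phase. The propagator $\mathbf U$ consists of $L$ copies of $U$.

Left multiplication by $|\psi\rangle\langle\psi|$ is an orthogonal projection $\mathbf P$. It satisfies $\mathbf U(\theta)\mathbf P=z\mathbf P$ and

$$
\mathbf P_{mm}=1/L,\qquad|\mathbf P_{mm'}|^2=\chi(m-m')/L^2 .\tag{B1}
$$

Place $q^2$ disjoint squares $\mathcal S_j$ of side $3\ell$ in $\{0,\dots,L-1\}^2$, where $q=\lfloor L/3\ell\rfloor\ge L/6\ell$. Let $\mathcal B_j$ be the central $\ell\times\ell$ box of $\mathcal S_j$. Let $\mathcal E_j$ be the span of the eigenvectors of $\mathbf P1_{\mathcal B_j}\mathbf P$ with eigenvalue above $1/2L$, and put $n_j=\dim\mathcal E_j$. We claim that

$$
\min_jn_j\le CT\ell .\tag{B2}
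$$

Since $n_j\le\ell^2$, we may assume $\ell\ge C_1T$, with $C_1$ as large a constant as needed.

**Approximate null vectors.** Let $d(m)$ be the distance on the torus from $m$ to the union of the boxes. Define

$$
\mathbf H'=e^{-\sigma d}\,\mathbf H(t;\theta')\,e^{\sigma d}.
$$

Because $d$ is 1-Lipschitz, $\|\mathbf H'\|\le C$. Its propagator $\mathbf U'$ is similar to $\mathbf U(\theta')$, so

$$
\|\mathbf U'-z\|\le e^{CT},\qquad|\det(\mathbf U'-z)|\ge e^{-CTL^2}.\tag{B3}
$$

Let $\Gamma_j$ be multiplication by $1_{\mathcal S_j}(m)\,e^{i(\theta'-\theta)\cdot m}$. For $\Psi\in\mathcal E_j$, let $\Psi(t)$ be its unitary evolution under $\mathbf H(t;\theta)$, and set $\Phi(t)=e^{-\sigma d}\Gamma_j\Psi(t)$. Then $\Phi(T)=z\Phi(0)$, and

$$
(i\partial_t-\mathbf H')\Phi(t)=e^{-\sigma d}\,[\Gamma_j\mathbf H(t;\theta)-\mathbf H(t;\theta')\Gamma_j]\,\Psi(t).\tag{B4}
$$

Consider a hop from $m$ to $m+n$. If its straight path avoids the outermost sites of $\mathcal S_j$, it lies either outside $\mathcal S_j$, or inside it without wrapping around the torus. In both cases its contribution to the bracket vanishes. Otherwise the path meets a site where $d\ge\ell$, so $d(m+n)\ge\ell-|n|$. The right side of Eq. (B4) therefore has norm at most

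$$
2e^{-\sigma\ell}\sum_n|J_n|e^{\sigma|n|}\,\|\Psi\|\le Ce^{-\sigma\ell}\|\Psi\| .
$$

Duhamel's formula gives

$$
\|(\mathbf U'-z)\Phi(0)\|\le e^{CT-\sigma\ell}\|\Psi\| .
$$

Also $d=0$ on $\mathcal B_j$, so

$$
\|\Phi(0)\|^2\ge\|1_{\mathcal B_j}\Psi\|^2\ge\|\Psi\|^2/2L .
$$

Vectors built from different squares have disjoint supports. Together they span a space of dimension $\sum_jn_j$, on which

$$
\|(\mathbf U'-z)\Phi\|\le q\sqrt{2L}\,e^{CT-\sigma\ell}\|\Phi\|\le e^{-\sigma\ell/2}\|\Phi\| .
$$

The last step uses $\ln L\le\sqrt{2\ell}$ and $\ell\ge C_1T$.

Thus $\mathbf U'-z$ has at least $\sum_jn_j$ singular values no larger than $e^{-\sigma\ell/2}$. The others are at most $e^{CT}$. Comparing their product with Eq. (B3) gives

$$
\tfrac12\sigma\ell\sum_jn_j\le CTL^2 .
$$

There are at least $(L/6\ell)^2$ boxes, so Eq. (B2) follows.

**Proof of Lemma 2.** Take a box that minimizes $n_j$. The $\ell^2\times\ell^2$ matrix $G=1_{\mathcal B_j}\mathbf P1_{\mathcal B_j}$ has the same nonzero eigenvalues as $\mathbf P1_{\mathcal B_j}\mathbf P$, and its trace is $\ell^2/L$. Eigenvalues not exceeding $1/2L$ carry at most half of this trace. Applying Cauchy–Schwarz to the other $n_j$ eigenvalues, and then using Eq. (B1),

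$$
\frac{\ell^4}{4L^2n_j}\le\operatorname{Tr}G^2\le\frac{\ell^2}{L^2}\sum_{|m|<\ell}\chi(m).
$$

With Eq. (B2), this is Eq. (13). ∎

**Proof of Theorem 1.** Since $M_R\ge1$, we may assume that $R\ge3$ and that $L$ is large. Expanding $|\psi\rangle\langle\psi|$ in the basis $e_m$ and using Eq. (3) gives

$$
f(w)=\frac1L\sum_{m\in\mathbb Z_L^2}\chi(m)\,e^{2\pi i\,w\cdot m/L}.
$$

Set $\ell=\lceil L/2R\rceil$, which is admissible in Lemma 2. Summing over $w,w'\in\{0,\dots,R-1\}^2$,

$$
R^2M_R\ge\sum_{w,w'}f(w-w')=\frac1L\sum_m\chi(m)\prod_{i=1}^2\frac{\sin^2(\pi Rm_i/L)}{\sin^2(\pi m_i/L)} .
$$

All terms are nonnegative. For $|m|<\ell$ we have $|m_i|\le L/2R$, so each factor in the product is at least $(2R/\pi)^2$. Lemma 2 now yields

$$
M_R\ge c\,\frac{R^2\ell}{LT}\ge c\,\frac RT.\qquad∎
$$

**Proof of Eq. (8).** Since $A=Z^{p'}$, the operator $W(w)$ is a phase times $X(m)$, with $m\equiv(-p'w_2,p'w_1)\pmod L$. For fixed $w\ne0$ and large $L$, assumption (ii) forces $|m|\ge(\gamma L/|w|)^{1/\nu}$ on the torus.

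The quantity $L^{-1}\operatorname{Tr}[U^nX(m)]$ is a matrix element of $\mathbf U^n$ between the sites $0$ and $m$. Conjugating by the exponential of $\sigma$ times the distance to the origin bounds it by $e^{C|n|T-\sigma|m|}$, which tends to zero. This proves Eq. (8) for Laurent polynomials $\Omega$. Uniform approximation extends it to continuous $\Omega$. ∎

## Appendix C: Proof of Theorem 2

We may assume that $L$ is large, since $N_I\le L$. Write the eigenvalues of $U(\theta)$ as $e^{-i\alpha_j}$. By Liouville's formula, the real numbers $\alpha_j$ can be chosen so that $\sum_j\alpha_j=\int_0^T\operatorname{Tr}H\,dt$. The counting function

$$
\mathcal N(\alpha;\theta)=\sum_j\left\lfloor\frac{\alpha-\alpha_j}{2\pi}\right\rfloor
$$

is independent of the remaining freedom in this choice. By Eq. (3), it has period $2\pi/L$ in both $\kappa$ and $\phi$. The number of levels in a half-open arc is the difference of $\mathcal N$ at its endpoints, and other arcs follow by taking limits. It therefore suffices to bound the variation of $\mathcal N$ with $\theta$ at fixed $\alpha$.

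Along a line in the $\theta$-plane, the $\alpha_j$ can be chosen continuously. Hence $\mathcal N$ changes only at zeros of

$$
\Delta(\theta)=\det(U(\theta)-e^{-i\alpha}).
$$

The change is at most the dimension of the kernel, which is at most the order of the zero.

Consider a line parallel to either axis that contains a point where $|\Delta|\ge e^{-CTL}$. Apply Jensen's formula on the complex disc of radius $\sigma$ centered at that point. With Eq. (A1), it gives at most $CTL$ zeros within distance $\sigma/2$, counted with multiplicity. Since $\Delta$ has period $2\pi/L$, each period contains at most $CT$ real zeros. By its own periodicity, $\mathcal N$ then varies by at most $CT$ along the whole line.

Given $\theta=(\kappa,\phi)$ and $\theta'=(\kappa',\phi')$, choose $\kappa_*$ from Lemma 1 at phase $\phi$. Follow the path

$$
(\kappa,\phi)\to(\kappa_*,\phi)\to(\kappa_*,\phi')\to(\kappa',\phi').
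$$

The first two segments lie on lines through $(\kappa_*,\phi)$, where the lower bound on $|\Delta|$ holds. The third lies on a line containing such a point by Lemma 1 at phase $\phi'$. Adding the three contributions proves Eq. (11). ∎
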